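\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ddb}{i\partial\bar\partial}
\title[Half-flat gravitational instantons]
{Half-flat gravitational instantons:\\
Classification of the finite fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}\label{intro}
An oriented Ricci-flat four-manifold is called half-flat if its
self-dual Weyl curvature vanishes, or equivalently if its universal
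cover is hyperk\"ahler. Hitchin (\cite{Hi}) determined the compact
ones. Those which are not flat are K3-surfaces, Enriques surfaces, or
non-K\"ahler quotients of K3-surfaces by the Klein four-group. The
noncompact counterparts of K3-surfaces are the hyperk\"ahler
gravitational instantons. They are now known to form six families,
called ALE, ALF, ALG, ALG$^*$, ALH and ALH$^*$ (\cite{SZ}), and each
family has been described (\cite{K,M,CC1,CC2,CV,CJL,HSVZ2}). The
noncompact version of Hitchin's problem is therefore to decide which
groups act freely and isometrically on these manifolds.

For the ALE family this was done by \c{S}uvaina (\cite{S}) in the
K\"ahler case and by Wright (\cite{W}) in general. There the group is
always cyclic and the quotient is always K\"ahler. Examples of
quotients in the ALH family come from the Kummer construction of
Biquard and Minerbe (\cite{BM}). To our knowledge the problem has
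otherwise remained open. In this note we solve it for all six
families. Exactly one nonabelian group occurs.

\subsection{Notation}\label{notation}
A \emph{gravitational instanton}, or simply an instanton, is a
complete, connected, noncompact, non-flat Ricci-flat four-manifold
with square-integrable curvature. We write $C_m$ for the cyclic group
of order $m$, $Q_8$ for the quaternion group and $\chi$ for the Euler
characteristic.

The \emph{type} of a hyperk\"ahler instanton consists of its family and
a label. For ALE and ALF the label is a root system. An ALG or ALG$^*$
instanton is the complement of a fiber in a rational elliptic surface,
and the label is the Kodaira type of that fiber. An ALH$^*$ instanton is
the complement of an elliptic curve in a weak del Pezzo surface, and
the label is the degree $d$ of that surface. There is a single ALH
type. Details are recalled in \S\ref{known}.

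\subsection{Statement of results}
The half-flat instantons with finite fundamental group are exactly the
quotients $X/G$, where $X$ is a simply connected hyperk\"ahler instanton
and $G$ is a finite group of isometries acting freely.

\begin{mainthm}\label{main}
A nontrivial finite group acts freely and isometrically on some simply
connected hyperk\"ahler instanton of a given type if and only if this
type appears in the following table and the group is isomorphic to a
subgroup of a group in its row.
\[
\begin{array}{ll|c|l}
\multicolumn{2}{c|}{\text{type of }X}&\chi(X)&\text{maximal groups}\\ \hline
\mathrm{ALE},\ \mathrm{ALF}&A_k&k+1&C_{k+1}\\
\mathrm{ALF}&D_1&2&C_2\\ \hline
\mathrm{ALG}&IV^*&4&C_2\\
\mathrm{ALG}&I_0^*&6&C_2,\ C_3\\
\mathrm{ALG}&IV&8&C_4\\
\mathrm{ALG}&III&9&C_3\\
\mathrm{ALG}&II&10&C_5\\ \hline
\mathrm{ALG}^*&I_2^*&4&C_4\\ \hline
\mathrm{ALH}&&12&C_4,\ C_6,\ C_2\times C_2\\ \hline
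\mathrm{ALH}^*&d=2&10&C_2\\
\mathrm{ALH}^*&d=3&9&C_9\\
\mathrm{ALH}^*&d=4&8&C_8,\ Q_8,\ C_2\times C_2\\
\mathrm{ALH}^*&d=6&6&C_6
\end{array}
\]
\end{mainthm}

The ALE entry is the result of \cite{S,W}. The theorem determines the
groups for each type; we do not describe the moduli of the actions.

\subsection{Application to the case $G=Q_8$}
The quaternion group arises from an explicit construction. The
involutions
\begin{equation}\label{klein}
\iota(x,y)=(-x,-y),\qquad \sigma(x,y)=(-1/\bar x,\,1/\bar y)
\end{equation}
generate a Klein four-group acting on $\PP_1\times\PP_1$. For
$\lambda>0$ it preserves the elliptic curve
\[
E_\lambda=\{x-x^{-1}+\lambda(y+y^{-1})=0\}
\]
and acts freely on its complement. Let $M_\lambda$ be the quotient of
this complement.

\begin{mainthm}\label{quaternion}
The manifold $M_\lambda$ has fundamental group $Q_8$ and the rational
homology of a point, and it carries a half-flat instanton metric.
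Every half-flat instanton with fundamental group $Q_8$ is non-K\"ahler
and is diffeomorphic to $M_1$.
\end{mainthm}

We obtain the following analogue of Hitchin's theorem.

\begin{corollary}\label{groups}
A finite group is the fundamental group of a half-flat instanton if
and only if it is cyclic, $C_2\times C_2$ or $Q_8$. If such an instanton
$X/G$ is not K\"ahler, then either $X$ is ALH and $G=C_2\times C_2$, or
$X$ is ALH$^*$ of degree four and $G$ is $C_2\times C_2$ or $Q_8$. There
are non-K\"ahler examples in each of these three cases.
\end{corollary}

\begin{proof}
The quotient is K\"ahler if and only if $G$ fixes a point of the sphere
of parallel complex structures of $X$, i.e., if and only if its image
in $\mathrm{SO}(3)$ is cyclic. So the first two statements follow from
Theorem \ref{main}. The last follows from Theorem \ref{quaternion} and
from the two actions of $C_2\times C_2$ in Propositions \ref{ellex} and
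\ref{dpex}, which are faithful on this sphere.
\end{proof}

The paper is organized as follows. In \S\ref{general} we recall the
structure of hyperk\"ahler instantons, derive topological restrictions
on $G$, and make the existence theorems of Tian--Yau and Hein
equivariant. In \S\ref{fine} we treat the six families in turn and prove
the two theorems. In most cases $G$ acts on a rational surface, where
both the obstructions and the examples can be found explicitly.

\section{General Methods}\label{general}
\subsection{Hyperk\"ahler instantons}\label{known}
We write $I,J,K$ for a hyperk\"ahler triple, $\omega_I,\omega_J,\omega_K$
for its K\"ahler forms, and $\Omega=\omega_J+i\omega_K$. Rational elliptic
surfaces are relatively minimal and have a section. By \cite{SZ}, a
hyperk\"ahler instanton $X$ has one end and belongs to one of the six
families. We use the following facts about them.

\begin{enumerate}
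\item \emph{ALE} (\cite{K}). Here $X$ is diffeomorphic to the minimal
resolution of a Kleinian singularity, and so is simply connected.

\item \emph{ALF} (\cite{M,CC1}). Either $X$ is a multi-Taub--NUT space
with $k+1$ centers, which is type $A_k$, or it has type $D_k$, $k\ge0$.
In both cases $\chi(X)=k+1$. In type $D_k$ a double cover of the end is
asymptotic to a Gibbons--Hawking circle bundle over the complement of a
ball in $\R^3$. The deck transformation covers $x\mapsto-x$ and reverses
the circles, and the $j$-th derivatives of the error are
$O(|x|^{-1-j})$. Type $D_0$ is the Atiyah--Hitchin manifold, whose double
cover has type $D_1$. All other ALF instantons are simply connected. For
$k\ge2$ the intersection form in type $D_k$ is the negative definite root
lattice $D_k$, where $D_2=A_1^2$ and $D_3=A_3$.

\item \emph{ALG and ALG$^*$} (\cite{CC2,CV}). For a suitable triple,
$(X,I)=Y\setminus D$, where $Y$ is a rational elliptic surface, $D$ is a
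fiber, and $\Omega$ is a rational form with divisor $-D$. The fiber is of
type $II,III,IV,I_0^*,IV^*,III^*$ or $II^*$ in the ALG case, and of type
$I_b^*$, $1\le b\le4$, in the ALG$^*$ case. Thus $\chi(X)=12-\chi(D)$.

\item \emph{ALH} (\cite{CC2}). Here $X$ is exponentially asymptotic to a
flat cylinder $[0,\infty)\times T^3$. It is simply connected and
$\chi(X)=12$.

\item \emph{ALH$^*$} (\cite{HSVZ2}, see also \cite{CJL}). For a suitable
triple, $(X,I)=S\setminus E$, where $S$ is a weak del Pezzo surface of
degree $d$ and $E=\{s=0\}$ is a smooth anticanonical curve. The form
$\Omega$ has a simple pole along $E$, and the metric is exponentially
asymptotic to the Calabi model along $E$. In particular, $\omega_I$ is
exact on the end, and near $E$ the distance from a base point is
comparable to $(-\log|s|)^{3/4}$. Here $\chi(X)=12-d$.
\end{enumerate}

\begin{lemma}\label{pi1}
The hyperk\"ahler instantons which are not simply connected are the
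following.
\[
\begin{array}{l|c|l}
\text{instanton}&\pi_1&\text{universal cover}\\ \hline
\mathrm{ALF},\ D_0&C_2&\mathrm{ALF},\ D_1\\
\mathrm{ALG}^*,\ I_4^*&C_2&\mathrm{ALG}^*,\ I_2^*\\
\mathrm{ALH}^*,\ S=\PP_1\times\PP_1\text{ or }\mathbb F_2&C_2&\mathrm{ALH}^*,\ d=4\\
\mathrm{ALH}^*,\ S=\PP_2&C_3&\mathrm{ALH}^*,\ d=3
\end{array}
\]
\end{lemma}

\begin{proof}
In case (3) the fibration $X\to\C$ has no multiple fibers, so $\pi_1(X)$
is a quotient of the fundamental group of a smooth fiber. It is
therefore equal to $H_1(X)=\mathrm{coker}(H^2(Y)\to H^2(D))$. The order of
this group is the index of the root lattice of $D$ in its saturation in
$E_8$. Of the root lattices which occur, only $D_8$ has a proper even
overlattice, and it has index two in $E_8$. In case (5) the group
$\pi_1(X)$ is abelian because $E$ is smooth and $E^2>0$ (\cite{N}). So it
is cyclic, of order the divisibility of $K_S$.

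A finite covering preserves the volume growth and the commensurability
class of the fundamental group of the end. Hence it preserves the
family. In the last three rows the label of the cover is then
determined by its Euler characteristic.
\end{proof}

\subsection{Restrictions on free actions}
Let $X$ be a simply connected hyperk\"ahler instanton and let $G$ be a
finite group of isometries acting freely. Since exactly one half of the
Weyl curvature vanishes, $G$ preserves the orientation. It therefore
acts on the parallel self-dual forms by a homomorphism
\[
\rho:G\to\mathrm{SO}(3).
\]
Let $G_0$ be the kernel of $\rho$. The quotient $X/G_0$ is a hyperk\"ahler
instanton with fundamental group $G_0$. By Lemma \ref{pi1}, \emph{$G_0$ is
trivial unless $X$ has one of the four types in the last column above, and
it always has order at most three}.

\begin{lemma}\label{euler}
The order of $G$ divides $\chi(X)$, and every element of prime order has
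trace $-1$ on $H_2(X)$. If $|G|=\chi(X)$, then $X/G$ has the rational
homology of a point and $H_2(G,\Z)=0$. If moreover this order is $4$, $8$
or $9$, then $G$ is cyclic or $Q_8$.
\end{lemma}

\begin{proof}
Let $M=X/G$ and let $\ell$ be a prime. Every connected covering of $M$ is
a finite quotient of $X$ and so has one end. Hence a $C_\ell$-covering of $M$
which is trivial outside a compact set is trivial, and
$H^1_c(M,\Z/\ell)=0$. By Poincar\'e duality $H_3(M,\Z/\ell)=0$ for all
$\ell$. Thus $b_3(M)=0$ and $H_2(M,\Z)$ is torsion-free. The same holds
for $X$ itself.

The action is free and the homology of $X$ is finitely generated, so
$\chi(X)=|G|\,\chi(M)$ (\cite[\S IX.5]{B}). Applied to a subgroup of
prime order, this says that its generators have Lefschetz number zero,
i.e., trace $-1$ on $H_2(X)$. If $\chi(M)=1$, then $b_2(M)=0$ and hence
$H_2(M,\Z)=0$. By Hopf's theorem $H_2(G,\Z)$ is a quotient of this group.
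Finally, $H_2(G,\Z)\neq0$ for noncyclic abelian groups and for the
dihedral group of order eight.
\end{proof}

The next observation is used twice for antiholomorphic maps.

\begin{lemma}\label{torus}
A fixed point free antiholomorphic involution of an elliptic curve acts
trivially on its homology mod $2$. The hexagonal elliptic curve has no
such involution.
\end{lemma}

\begin{proof}
In a suitable basis of the lattice, the linear part of an
antiholomorphic involution is either $\mathrm{diag}(1,-1)$ or the exchange
of the basis vectors. In the second case the involution is
$(a,b)\mapsto(b+c,a-c)$ on $\R^2/\Z^2$, and it fixes $(c,0)$. Every
reflection of the hexagonal lattice is of the second kind.
\end{proof}

\subsection{Invariant metrics}
A \emph{symmetry} of a complex surface is a holomorphic or
antiholomorphic automorphism. For a real $(1,1)$-form $\omega$ we put
$g^\sharp\omega=g^*\omega$ if $g$ is holomorphic and
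$g^\sharp\omega=-g^*\omega$ otherwise. Then
$g^\sharp\ddb u=\ddb(u\circ g)$, and invariance of such forms will always
refer to $g^\sharp$. The subgroup of holomorphic elements in a group $G$
of symmetries is denoted by $G^+$.

\begin{lemma}\label{unique}
Let $\omega$ be a complete K\"ahler metric of at most quadratic volume
growth on a complex surface, and let $g$ be a symmetry. Suppose that
$\omega'=g^\sharp\omega$ is uniformly equivalent to $\omega$, that
$\omega'^2=\omega^2$, and that $\omega'-\omega=\ddb v$ with $v$ bounded.
Then $g$ is an isometry.
\end{lemma}

\begin{proof}
We have $(\omega+\omega')\wedge\ddb v=0$. So $v$ is harmonic for the
complete K\"ahler metric $\omega+\omega'$, which has at most quadratic
volume growth. Being bounded, $v$ is constant (\cite{CY}).
\end{proof}

\begin{proposition}\label{TY}
Let $S$ be a del Pezzo surface, $E$ a smooth anticanonical curve and $G$
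a finite group of symmetries of $S$ preserving $E$. Then $S\setminus E$
carries a $G$-invariant ALH$^*$ metric.
\end{proposition}

\begin{proof}
Choose a Hermitian metric on $-K_S$ whose curvature form is positive and
restricts to a flat metric on $E$. After averaging, $t=-\log|s|^2$ is
$G$-invariant. By the theorem of Tian and Yau (\cite{TY}, in the form
given in \cite[\S3]{HSVZ1}) there is an ALH$^*$ metric $\omega=\ddb\psi$
on $S\setminus E$ with the following properties. Its volume form is a
constant multiple of $\Omega\wedge\bar\Omega$, where $\Omega=s^{-1}$. Near
$E$ it is uniformly equivalent to $\ddb\, t^{3/2}$, and
$\psi-c(t+c')^{3/2}$ is bounded for suitable constants $c,c'$. Its volume
growth has order $4/3$. For $g\in G$ we may therefore apply Lemma
\ref{unique} with $v=\psi\circ g-\psi$.
\end{proof}

Now let $Y\to\PP_1$ be a rational elliptic surface, $D$ the fiber over
$\infty$, $X=Y\setminus D$, and $\Omega$ a rational two-form with divisor
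$-D$. Let $\Delta^*$ be a small punctured disc around $\infty$. Locally
over $\Delta^*$, a holomorphic section and an oriented basis of the
periods give real coordinates $(a,b)\in\R^2/\Z^2$ on the fibers. For a
local holomorphic section $s=(a_s,b_s)$ the form
\[
\theta_s=d(a-a_s)\wedge d(b-b_s)
\]
is semipositive of type $(1,1)$ and independent of these choices. Its
kernel is tangent to the holomorphic sections $s+\text{const}$, all of
which define the same form. A \emph{semi-flat metric} is a form
$\varepsilon\theta_s+\beta$, where $\varepsilon>0$, the section $s$ is
defined on all of $\Delta^*$, and the area form $\beta$ on $\Delta^*$ is
determined by $(\varepsilon\theta_s+\beta)^2=\Omega\wedge\bar\Omega$. The
form $\beta$ does not depend on $s$. It has infinite area near $\infty$
because $\Omega$ has a pole along $D$.

Hein's construction (\cite[\S\S4--5]{H}) consists of two steps.
\begin{itemize}
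\item[(H1)] After multiplying $\Omega$ by a constant, there is a K\"ahler
form on $X$ which is semi-flat outside a compact set.
\item[(H2)] Let $\omega_0$ be such a form with
$\int_X(\omega_0^2-\Omega\wedge\bar\Omega)=0$. Then there is a bounded
function $u$ such that $\omega=\omega_0+\ddb u$ is uniformly equivalent to
$\omega_0$ and satisfies $\omega^2=\Omega\wedge\bar\Omega$. This is a
hyperk\"ahler instanton of at most quadratic volume growth. It is ALH if $D$
is smooth, and has the type given by $D$ in case (3) of \S\ref{known}.
\end{itemize}

\begin{proposition}\label{Hein}
Let $G$ be a finite group of symmetries of $Y$ which preserves $D$ and
acts freely on $X$. Assume that $G^+$ acts faithfully on the base and that
the monodromy at infinity of $X/G^+\to\C/G^+$ does not have the eigenvalue
$1$. Then the metric in \textup{(H2)} can be chosen $G$-invariant.
\end{proposition}

\begin{proof}
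The form $\Omega\wedge\bar\Omega$ is $G$-invariant. By Lemma \ref{unique} it
is enough to find an invariant form $\omega_0$ as in (H2). Let $\omega_1$ be
given by (H1) and let $\omega_2$ be the mean of the forms
$g^\sharp\omega_1$. Near infinity
$g^\sharp\omega_1=\varepsilon\theta_{s_g}+\beta$ for sections
$s_g=(a_g,b_g)$. Locally on the base, lift these sections to the universal
covers of the fibers and let $s_*=(a_*,b_*)$ be their mean. Other lifts
change $s_*$ by a constant, so $\theta=\theta_{s_*}$ is well defined near
infinity. We have
\[
\omega_2=\varepsilon\theta+\beta+\gamma,\qquad
\gamma=\frac{\varepsilon}{|G|}\sum_{g\in G}d(a_g-a_*)\wedge d(b_g-b_*).
\]
The summands are the forms $s_g^*\theta$, so $\gamma$ is a semipositive form
on the base. The forms $2\varepsilon\beta$ and $2\varepsilon(\beta+\gamma)$
are the fiber integrals of $\Omega\wedge\bar\Omega$ and $\omega_2^2$. Hence
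$\beta$, $\gamma$ and $\theta$ are invariant.

The kernel of $\theta$ descends to a foliation of the end of $X/G^+$. Its
holonomy around infinity is an affine map of a torus whose linear part does
not have the eigenvalue $1$. This map has a fixed point. The corresponding
leaf is a section, and it pulls back to a section $s$ of $X$ over a
punctured disc with $\theta=\theta_s$. Thus $\varepsilon\theta+\beta$ is
semi-flat.

Let $\varphi$ be an invariant cutoff function on the base, supported near
infinity and equal to $1$ close to it. Then $\omega_2-\varphi\gamma$ is an
invariant K\"ahler form which is semi-flat outside a compact set. Add
$h\beta$, where $h>-1$ is an invariant function on the base with compact
support in the semi-flat region. This changes the integral in (H2) by
$2\varepsilon\int h\beta$. Since $\beta$ has infinite area, we can choose $h$
so that the integral becomes zero.
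\end{proof}

\section{Fine classification}\label{fine}
Unless we are constructing examples, $X$ now denotes a simply connected
hyperk\"ahler instanton and $G$ a finite group of isometries acting freely.

\subsection{Circle fibrations}
Wright's theorem (\cite{W}) states that a half-flat ALE instanton is
hyperk\"ahler or a cyclic quotient of a Gibbons--Hawking space. So in the ALE
family $G$ is trivial unless $X$ has type $A_k$. In that case $G$ is cyclic,
and its order divides $k+1$ by Lemma \ref{euler}.

Let $X$ be ALF. Denote by $\xi$ the generator of the circles on the end,
normalized to have length tending to $1$. In type $D_k$ it is only defined up
to sign. Along any divergent sequence of points, $X$ converges smoothly to
$\R^3\times S^1$ and $\xi$ to a unit field along $S^1$. Isometries of the
limit preserve this field up to sign. So every isometry $g$ of $X$ satisfies
\begin{equation}\label{xi}
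g_*\xi=\pm\xi+o(1).
\end{equation}

\begin{proposition}\label{Ak}
If $X$ is ALF of type $A_k$, then $G\subset C_{k+1}$. The group $C_{k+1}$ acts
freely on some ALE and on some ALF instanton of type $A_k$.
\end{proposition}

\begin{proof}
Here $\xi$ is a global Killing field. By \eqref{xi}, one of the Killing fields
$g_*\xi\pm\xi$ tends to zero at infinity. Its squared norm is subharmonic, so
it vanishes. Thus $G$ acts on the orbit space $\R^3$. It preserves the
Euclidean metric, which is $|\xi|^2$ times the quotient metric, and so fixes a
point. Since $G$ acts freely on the orbit over this point, it is cyclic. Now
apply Lemma \ref{euler}.

For the converse (cf.\ \cite{S,W}) place the centers at the vertices of a
regular $(k+1)$-gon. The rotation of order $k+1$ lifts to an isometry commuting
with the circle action. The lift preserves the connection, so it turns all
circles over the axis by the same angle. After composing with the circle
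action we may assume that this angle is $2\pi/(k+1)$. The lift then generates
a free action of $C_{k+1}$.
\end{proof}

\begin{proposition}\label{Dk}
If $X$ is ALF of type $D_k$ with $k\ge2$, then $G$ is trivial.
\end{proposition}

\begin{proof}
Suppose that $g\in G$ has odd prime order $\ell$. By Lemma \ref{euler} it has
trace $-1$ on the lattice $D_k$, and $\ell$ divides $k+1$. For $k\ne4$ the
isometries of $D_k$ are signed permutation matrices, and those of odd order
have nonnegative trace. For $k=4$ we would have $\ell=5$, which does not divide
$|\mathrm{Aut}(D_4)|=1152$.

Suppose now that $g$ is an involution. Since $G_0$ is trivial, $A=\rho(g)$ is a
half-turn. On the end let $r=|x|$ and $\nu=\nabla r$. The function $r$ agrees
up to $o(r)$ with the distance from a base point, and its Hessian is
$O(1/r)$. So $r\circ g-r$ is $o(r)$ and has Hessian $O(1/r)$. Its gradient
therefore tends to zero, i.e., $g_*\nu=\nu+o(1)$.

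Index the parallel complex structures $I_v$ by the unit vectors $v\in\R^3$,
as in the Gibbons--Hawking model. At a point over $\pm x$, the relation
$I_v\nu=\pm\xi+o(1)$ holds precisely for $v=\pm x/r+o(1)$. Since
$g_*I_v=I_{Av}\,g_*$, it follows from \eqref{xi} that $g$ maps a point over
$\pm x$ to a point over $\pm Ax+o(r)$.

Fix $v$ with $Av=-v$ and take a point $p$ over $\pm Rv$ with $R$ large. Then
$d(p,gp)=o(R)$. Let $B$ be the part of the end over the ball of radius $R/2$
around $Rv$. It has infinite cyclic fundamental group, and $\xi$ is
single-valued on it. Near $p$ and $gp$ we may assume that $\xi=I_v\nu+o(1)$.
Hence
\[
g_*\xi=I_{-v}\nu+o(1)=-\xi+o(1),
\]
and $g$ maps the circle through $p$ to a loop in $B$ homotopic to its inverse.

Let $\tau$ generate the deck group of the universal cover $\widetilde B$. Over
the ball of radius $R/4$, lift $g$ to a map $\tilde g$ which moves a lift
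$\tilde p$ of $p$ by $o(R)$. Then $\tilde g\tau=\tau^{-1}\tilde g$. Over the
ball of radius $R/8$ the map $\tilde g^2$ is a power of $\tau$. It commutes with
$\tilde g$, so it is the identity. After scaling by $1/R$ the space
$\widetilde B$ converges smoothly to the product of a Euclidean ball and a line.
For large $R$ there is thus a unique shortest geodesic from $\tilde p$ to
$\tilde g\tilde p$. Its midpoint is fixed by $\tilde g$, a contradiction.
\end{proof}

\subsection{Elliptic fibrations}
\begin{proposition}\label{ALG}
If $X$ is ALG or ALG$^*$, then $G$ is trivial or is allowed by Theorem
\ref{main}.
\end{proposition}

\begin{proof}
For type $I_2^*$ this follows from Lemma \ref{euler}, and type $I_4^*$ is not
simply connected. In all other cases $G_0$ is trivial.

The cross-section of the end is a torus bundle whose monodromy $T$ does not
have the eigenvalue $1$. So the radical of the intersection form on
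$H_2(X,\R)$ is spanned by the class of a fiber. The parallel self-dual forms
which vanish on this class form the plane
$\langle\omega_J,\omega_K\rangle$. Hence $G$ preserves $\pm\omega_I$ and acts by
symmetries of $(X,I)$. The fibers are the maximal compact connected analytic
subsets, so $G$ acts on the base $\C$. We may assume that it fixes $0$.

A holomorphic element which acts trivially on the base acts on the smooth
fibers by translations, because it has no fixed points. It therefore
preserves $\Omega$ and lies in $G_0$. Thus $G^+=C_m$ acts faithfully on $\C$ by
rotations. The quotient $Z=X/G^+$ is a relatively minimal elliptic surface
over $\C$, and its monodromy $T'$ along a large circle satisfies $T'^m=T$.

The monodromy of a Kodaira fiber $F$, multiple or not, is a product of
$\chi(F)$ conjugates of
$U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So $T'$ is a
product of $\chi(Z)=\chi(X)/m$ such conjugates. If $\chi(Z)=1$, then $T'$ and
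$T$ are unipotent, which is false. Hence $\chi(Z)\neq1$. This settles the types
$I_1^*$ and $I_3^*$, for which $\chi(X)$ is an odd prime and consequently
$G=G^+$.

It remains to consider the ALG case, where $T'$ has finite order. The
abelianization of $\mathrm{SL}_2(\Z)$ is $\Z/12$, generated by $U$, and the
class of $T'$ in it is $\chi(Z)$. This class has order at most six, so
$\chi(Z)\ne5$. Since $\chi(X)\in\{2,3,4,6,8,9,10\}$, the possibilities with
$m>1$ are
\[
(\chi(X),m)=(4,2),\ (6,2),\ (6,3),\ (8,2),\ (8,4),\ (9,3),\ (10,5).
\]

Finally, suppose that $G\ne G^+$. Then $Z$ has a fixed point free
antiholomorphic involution which covers a reflection of $\C$. The axis meets a
large circle in two points, and the involution acts on the first homology of
the two fibers over them. If these homology groups are identified along a half
circle, then $T'$ is the product of the two actions. By Lemma \ref{torus},
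$T'\equiv1\bmod2$. Having finite order, $T'=\pm1$. So $6$ divides $\chi(Z)$,
which forces $\chi(X)=6$, $m=1$ and $G=C_2$.
\end{proof}

\begin{proposition}\label{ALH}
If $X$ is ALH, then $G$ is a subgroup of $C_4$, $C_6$ or $C_2\times C_2$.
\end{proposition}

\begin{proof}
The elements of $G$ move points of the end by a bounded distance. Translating
along the end and passing to a subsequence, we obtain an isometric action of
$G$ on $\R\times T^3$. It preserves both ends and $G$ is finite, so it is
trivial on $\R$. The parallel self-dual forms of the cylinder are identified
with the parallel vector fields on $T^3$. Hence the linear part of the action
on $T^3$ is $\rho$, which is injective.

If some $g\neq1$ had a fixed point on $T^3$, then $\langle g\rangle$ would have
orbits of arbitrarily small diameter in $X$. Since $X$ has bounded geometry,
the center of mass of such an orbit would be a fixed point. So $T^3/G$ is a
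closed orientable flat three-manifold with holonomy group $G$. These groups
are $C_m$, $m=1,2,3,4,6$, and $C_2\times C_2$ (\cite[\S3.5]{Wo}).
\end{proof}

\begin{proposition}\label{ellex}
All groups listed in Theorem \ref{main} for the families ALG, ALG$^*$ and ALH
occur.
\end{proposition}

\begin{proof}
In each case we give a group of symmetries to which Proposition \ref{Hein}
applies.

\emph{Cyclic groups in the families ALG and ALH.} Consider the rational
elliptic surfaces
\[
y^2=x^3+(t-1)\qquad\text{and}\qquad y^2=x^3+(t-1)x .
\]
Over $\C$ they have a single singular fiber, with Euler characteristic $e=2$
and $e=3$, respectively. Fix $m\ge2$ with $me\le12$. Perform a logarithmic
transformation of order $m$ on the smooth fiber $t=0$. The result is projective,
because $p_g=q=0$. Let $Z$ be its part over $\C$. The normalization $X$ of the
base change $t=z^m$ is an unramified $C_m$-covering of $Z$.

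The relatively minimal completion $Y=X\cup D$ has no multiple fibers, and $C_m$
acts on it. The monodromy of $D$ has finite order, so $\chi(D)\le10$. The number
$\chi(Y)=me+\chi(D)$ is a positive multiple of $12$ and hence equals $12$. Thus
$Y$ is a rational elliptic surface and $\chi(X)=me$. The monodromy of $Z$ at
infinity has order six or four, so Proposition \ref{Hein} applies. The choices
$e=2$, $2\le m\le6$, and $e=3$, $2\le m\le4$, give all the cyclic groups in
question.

\emph{The group $C_2\times C_2$ in the family ALH} (cf.\ \cite{BM}). Let $X$ be
the minimal resolution of the quotient of $\C^*\times\C/\Z[i]$ by
$j(t,w)=(1/t,-w)$. Fibered by $t+1/t$, it is the complement of a smooth fiber
in a rational elliptic surface with two fibers of type $I_0^*$. The involutions
\[
g(t,w)=(-t,\,-w+\tfrac12),\qquad h(t,w)=(\bar t,\,\bar w+\tfrac{1+i}2)
\]
commute with each other and with $j$. The maps $g$ and $ghj$ have no fixed
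point on the first factor, and $gj$, $h$, $hj$ and $gh$ have none on the second.
So $\langle g,h\rangle$ acts freely on $X$. The monodromy of $X/g$ at infinity
is $-1$. The action on the parallel forms is faithful, since $g^*\Omega=-\Omega$
and $h$ is antiholomorphic.

\emph{The group $C_4$ in the family ALG$^*$.} Let $Y\to\PP_1\times\PP_1$ resolve
the base points of the pencil of curves of bidegree $(2,2)$
\[
v^2+u-u^{-1}=z .
\]
A Weierstrass equation is $(uv)^2=-u(u^2-zu-1)$. So there are fibers of type
$I_1$ at $z=\pm2i$ and a fiber $D$ of type $I_4^*$ at $z=\infty$. The involution
$(u,v)\mapsto(-1/\bar u,\bar v)$ has no fixed points and sends $z$ to $\bar z$.
It lifts to $Y$, and by Proposition \ref{Hein} the quotient of $Y\setminus D$
is a half-flat instanton. By Lemma \ref{pi1} its fundamental group has order
four and its universal cover has type $I_2^*$. By Lemma \ref{euler} the group is
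$C_4$.
\end{proof}

\subsection{Complements of anticanonical curves}
\begin{lemma}\label{extend}
Every isometry of a hyperk\"ahler ALH$^*$ instanton $S\setminus E$, simply
connected or not, extends to a symmetry of $S$.
\end{lemma}

\begin{proof}
The radical of the intersection form is spanned by the tubes over the cycles of
$E$. The form $\omega_I$ vanishes on them. The periods of $\Omega$ on them are
$2\pi i$ times those of its residue, and they form a lattice in $\C$. So the
multiples of $\omega_I$ are the only parallel self-dual forms which vanish on
the radical. Hence an isometry $g$ is a symmetry of $S\setminus E$.

The map $g$ changes the distance from a base point by a bounded amount. So
$-\log|s\circ g|\le-C\log|s|$ near $E$. It follows that $g^*$, followed by
complex conjugation if $g$ is antiholomorphic, preserves the ring of
holomorphic functions on $S\setminus E$ which are meromorphic along $E$. Since
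$E$ is big, this ring generates the function field of $S$. Thus $g$ is a
birational map from $S$ to $S$ or to its complex conjugate. Neither $g$ nor
$g^{-1}$ contracts a curve, because the only candidate is $E$, which is not
rational. So $g$ is an isomorphism.
\end{proof}

\begin{remark}\label{real}
The fixed point set of an antiholomorphic involution of $S$ is empty or a
totally real surface. Such a surface cannot lie in $E$. So if the involution is
free on $S\setminus E$, then it is free on $S$.
\end{remark}

\begin{proposition}\label{ALHstar}
If $X$ is ALH$^*$, then $G$ is trivial or is allowed by Theorem \ref{main}.
\end{proposition}

\begin{proof}
If $g\in G$ is antiholomorphic, then $\rho(g)$ has order two. If it is
holomorphic, then it multiplies $\Omega$, and hence the residue of $\Omega$ on
$E$, by a root of unity of the same order as $\rho(g)$. This order is therefore
$1,2,3,4$ or $6$. Since $|G_0|\le3$, no prime larger than three divides $|G|$.
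Moreover, $|G|$ divides $12-d$. So $G$ is trivial for $d=1,5,7$ and has order at
most two for $d=2$. The cases $d=3$ and $d=4$ follow from Lemma \ref{euler}, and
$d=9$ is excluded by Lemma \ref{pi1}.

For $d=6$ we must exclude the symmetric group of order six. Here $G_0$ is
trivial, so $G^+$ is cyclic. The elements of order three would act on $E$ with
linear part of order three, and the involutions would be antiholomorphic. Then
$E$ would be hexagonal, contrary to Remark \ref{real} and Lemma \ref{torus}.

For $d=8$ we have $S=\mathbb F_1$, because $X$ is simply connected. The
contraction $S\to\PP_2$ of the $(-1)$-curve is $G$-equivariant. An involution of
$\PP_2$ fixes a line or a real projective plane, and neither is contained in the
image of $E$. So $G$ contains no involution. As $|G|$ divides four, $G$ is
trivial.
\end{proof}

\begin{proposition}\label{dpex}
All groups listed in Theorem \ref{main} for the family ALH$^*$ occur.
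\end{proposition}

\begin{proof}
By Proposition \ref{TY} it suffices to give groups of symmetries of del Pezzo
surfaces which act freely on the complement of a smooth anticanonical curve.

\emph{The group $C_2$, $d=2$.} Take $S=\{w^2+x^4+y^4+z^4=0\}$ in
$\PP(1,1,1,2)$ and $E=\{x=0\}$. Complex conjugation acts freely on $S$.

\emph{The group $C_6$, $d=6$.} Let $S$ be the toric del Pezzo surface of degree
six, with open torus $\{abc=1\}\subset(\C^*)^3$. The automorphism
$g(a,b,c)=(1/b,1/c,1/a)$ has order six. It permutes the sides and the vertices of
the boundary hexagon freely. Let $\zeta$ be a primitive cube root of unity and
let $E$ be the anticanonical curve defined by
\[
f=(a-a^{-1})+\zeta(b-b^{-1})+\zeta^2(c-c^{-1}).
\]
Since $g^*f=-\zeta^2f$, every point with nontrivial stabilizer lies on $E$. The
curve meets each side of the hexagon once and transversally. At a critical point
of $f$ the three numbers $a+a^{-1}$, $\zeta(b+b^{-1})$ and $\zeta^2(c+c^{-1})$
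have a common value $\mu$. Using $abc=1$ one finds that $\mu^3=-4$ and
$f^2=-3\mu^2\ne0$. Thus $E$ is smooth.

\emph{The group $C_9$, $d=3$.} The automorphism $\mathrm{diag}(1,\zeta,\zeta^2)$
of $\PP_2$ preserves the smooth cubic $E=\{x^2y+y^2z+z^2x=0\}$, and its three
fixed points lie on $E$. By Lemma \ref{pi1} the quotient of $\PP_2\setminus E$
has a fundamental group of order nine and a universal cover of degree three. By
Lemma \ref{euler} the group is $C_9$.

\emph{The groups $C_8$ and $Q_8$, $d=4$.} Consider a curve
\[
\alpha x+\alpha'x^{-1}+\delta y+\delta'y^{-1}=0
\]
in $\PP_1\times\PP_1$ with nonzero coefficients. It is anticanonical and contains
the four fixed points of the involution $\iota$ in \eqref{klein}. It is smooth
if $\alpha\alpha'\ne\delta\delta'$. The automorphism $(x,y)\mapsto(y,-x)$ has
square $\iota$ and preserves the curve $x+x^{-1}+i(y+y^{-1})=0$. So it generates
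a free action of $C_4$ on the complement. The involutions $\sigma$ and
$\sigma\iota$ are antipodal on the first and second factor, respectively. So
$\langle\iota,\sigma\rangle$ acts freely on the complement of $E_\lambda$.

By Lemma \ref{pi1}, both quotients have a fundamental group of order eight and a
universal cover of degree four. By Lemma \ref{euler} each group is $C_8$ or
$Q_8$. The first maps onto $C_4$, so it is $C_8$. The second maps onto
$C_2\times C_2$, so it is $Q_8$.

\emph{The group $C_2\times C_2$, $d=4$.} Choose $(x,y)\in E_1\cap(\C^*)^2$ with
$|x|,|y|\ne1$. Put $r=-|x|^{-2}$ and $r'=|y|^{-2}$, and blow up the
$\langle\iota,\sigma\rangle$-orbit $\{\pm(x,y),\ \pm(rx,r'y)\}$. No two of these
points lie on a line of either ruling. If all four lay on the graph of a
M\"obius transformation, this transformation would commute with $u\mapsto-u$. It
would then have the form $u\mapsto cu^{\pm1}$, and $r'=r^{\pm1}$, which is
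impossible because $r<0<r'$. So the blow up is a del Pezzo surface of degree
four. The group acts freely on the complement of the proper transform of $E_1$.
It acts faithfully on the parallel forms, since $\iota^*\Omega=-\Omega$ and
$\sigma$ is antiholomorphic.
\end{proof}

\subsection*{Completion of the proof of Theorem \ref{main}}
The ALF type $D_1$ has Euler characteristic two. So $|G|\le2$, and the double
cover of the Atiyah--Hitchin manifold realizes $C_2$. For the other types, the
restrictions on $G$ are given by Wright's theorem and Propositions \ref{Ak},
\ref{Dk}, \ref{ALG}, \ref{ALH} and \ref{ALHstar}. The listed groups, and hence
their subgroups, occur by Propositions \ref{Ak}, \ref{ellex} and \ref{dpex}.
\qed

\subsection{The $Q_8$-action}
The first statement of Theorem \ref{quaternion} follows from the proof of
Proposition \ref{dpex} and Lemma \ref{euler}. For the second, let $G=Q_8$. By
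Theorem \ref{main}, $X$ is ALH$^*$ of degree four. Since $Q_8$ does not embed in
$\mathrm{SO}(3)$, we have $G_0=C_2$ and $\rho(G)=C_2\times C_2$. In particular
$X/G$ is not K\"ahler.

By Lemma \ref{pi1}, $X/G_0=S\setminus E$ with $S=\PP_1\times\PP_1$ or
$S=\mathbb F_2$. By Lemma \ref{extend} the group $G/G_0$ acts on $S$. It is
generated by a holomorphic involution $\iota$ with $\iota^*\Omega=-\Omega$ and an
antiholomorphic involution $\sigma$. The fixed points of $\iota$ lie on $E$.
There are only finitely many, because $\iota$ changes the sign of the residue of
$\Omega$. The $(-2)$-curve of $\mathbb F_2$ is disjoint from $E$ and would contain
a fixed point. So $S=\PP_1\times\PP_1$, and in suitable coordinates
$\iota(x,y)=(-x,-y)$.

By Remark \ref{real}, both $\sigma$ and $\sigma\iota$ act freely on $S$. An
involution which exchanges the rulings has fixed points, so each of them is a
product map which is free on at least one factor. An antiholomorphic involution
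of $\PP_1$ commuting with $u\mapsto-u$ has the form $u\mapsto c\bar u$ or
$u\mapsto c/\bar u$. It is free exactly when it has the second form with $c<0$.
Hence $\sigma$ and $\sigma\iota$ are free on different factors. After rescaling
and possibly exchanging the coordinates, $\sigma$ is given by \eqref{klein}.

The curve $E$ is smooth, is $\iota$-invariant and contains the four fixed points
of $\iota$. So it has an equation
$\alpha x+\alpha'x^{-1}+\delta y+\delta'y^{-1}=0$. Since $E$ is also
$\sigma$-invariant, we can scale the equation so that $\alpha'=-\bar\alpha$ and
$\delta'=\bar\delta$. The coefficients are nonzero because $E$ is irreducible.
Multiplying $x$ and $y$ by numbers of modulus one commutes with $\iota$ and
$\sigma$, and we use this to make $\alpha$ and $\delta$ positive. Then
$E=E_\lambda$ for some $\lambda>0$, and $X/G=M_\lambda$.

The curves $E_\lambda$ form a smooth equivariant family over the interval
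$(0,\infty)$. So all the manifolds $M_\lambda$ are diffeomorphic, and Theorem
\ref{quaternion} is proved. \qed

\begin{remark}
The quotients in Proposition \ref{dpex} with fundamental groups $C_6$, $C_8$ and
$C_9$ also have the rational homology of a point. They are affine surfaces of
logarithmic Kodaira dimension zero, and as algebraic surfaces such examples go
back to Fujita (\cite{F}).
\end{remark}

\end{document}
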